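\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[textwidth=16.8cm,textheight=23.2cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{A short proof of Chen's conjecture on additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Doorn, Liu and Tang recently proved Chen's conjecture: infinite additive complements $A, B$ with $A(x)B(x)-x\not\to\infty$ satisfy
$$\frac{3}{2}\leq\limsup_{x\to\infty}\frac{A(x)B(x)}{x}\leq2.$$
We give a short counting proof which uses no outside result. Its main step is that a gap of ratio slightly more than $3$ in one of the sets forces the counting function of that set to double, up to a constant, soon after the gap.
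\end{abstract}

\maketitle

\section{Introduction}

For sets $A, B$ of non-negative integers, we write
$$A(x):=\#(A\cap[0, x]),\quad B(x):=\#(B\cap[0, x]).$$
We adopt the terminology of \cite{DLT2026}.
\begin{itemize}
	\item The two sets are {\it additive complements} if $A+B$ misses only finitely many non-negative integers, and are {\it infinite} if neither is finite.
	\item Such complements are {\it almost perfect} if $\liminf_{x\to\infty}(A(x)B(x)-x)<\infty$.
	\item They are {\it perfect} if every non-negative integer equals $a+b$ for exactly one pair $(a, b)\in A\times B$.
\end{itemize}

Answering a question of Danzer \cite{Da1964}, S\'ark\"ozy and Szemer\'edi \cite{SS1994} showed that the upper limit of $A(x)B(x)/x$ exceeds $1$ for infinite almost perfect additive complements. Fang and Chen placed it in $[5/4, 2]$ \cite{FC2010} and later raised the left endpoint to $3-\sqrt{3}$ \cite{FC2014}. Yang and Zhao \cite{YZ2026} reached $4/3$. The value $3/2$ is attained \cite{CF2011}, and Chen's conjecture that nothing smaller occurs was settled by van Doorn, Liu and Tang \cite[Theorem 1.1]{DLT2026}.

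\begin{theorem}[van Doorn--Liu--Tang, 2026]\label{thm:chen}
	All infinite almost perfect additive complements $A, B$ satisfy
	$$\limsup_{x\to\infty}\frac{A(x)B(x)}{x}\in\Big[\frac{3}{2}, 2\Big].$$
\end{theorem}

Their proof passes to weak limits of measures and applies the classification, by Gabardo and Lai \cite{GL2014}, of the convolution factors of Lebesgue measure on $[0, 1]$. The degenerate limit needs a separate argument, based on additive energy modulo an integer. They report that Zhang has found a discrete proof. We have not seen that proof, so we cannot compare ours with it or exclude an overlap.

In this note we prove Theorem \ref{thm:chen} without measures, additive energy or any structure theorem. They are all replaced by Lemma \ref{lm:gap}, whose proof consists of a double count and an injection. The theorem follows in Section \ref{section:proof}. Sections \ref{section:eg} and \ref{section:remarks} are not needed for the proof. The former treats sharpness, and the latter identifies the ideas that come from \cite{DLT2026,YZ2026} and from the theory of tilings.

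\subsection*{Use of AI tools}

This note, including its proofs, was produced by an AI model. It has not been checked in a proof assistant.

\section{Preliminary Lemmas}

As in \cite{DLT2026}, put
\begin{align*}
	r(n)&:=\#\{(a, b)\in A\times B\mid a+b=n\},\\
	\mathcal{C}(N)&:=\#\{(a, b)\in A\times B\mid a, b\leq N<a+b\}.
\end{align*}
The pairs counted by $\mathcal{C}(N)$ are the {\it crossing pairs} of level $N$. Our first lemma is standard. It goes back to \cite{SS1994}; see also \cite[Section 2]{YZ2026} and \cite[Lemma 2.1]{DLT2026}.

\begin{lemma}\label{lm:basic}
	For almost perfect additive complements $A, B$, there are integers $m, K\geq0$ such that $r(n)=1$ for all $n\geq m$, and $\mathcal{C}(N)\leq K$ for infinitely many positive integers $N$.
\end{lemma}

\begin{proof}
	Let $E$ be the number of $n\geq0$ with $r(n)=0$. Since $A(N)B(N)=\sum_{n=0}^Nr(n)+\mathcal{C}(N)$,
	$$\#\{n\leq N\mid r(n)\geq2\}+\mathcal{C}(N)\leq A(N)B(N)-N+E.$$
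	By hypothesis, the right side is at most some constant $K$ for infinitely many $N$. This gives both assertions.
\end{proof}

The second lemma describes what happens after a long gap.

\begin{lemma}\label{lm:gap}
	Let $m\geq0$ be an integer such that $r(n)=1$ for all $n\geq m$. If $u<v$ are consecutive elements of $A$ and $v>3u+m$, then
	$$A(v+u+m)\geq2A(u)-m.$$
\end{lemma}

\begin{proof}
	Put $S=A\cap[0, u]$, $I=\mathbb{Z}\cap[m-u, m+u]$ and
	$$D(d):=\#\{(s, b)\in S\times B\mid b-s=d\}.$$
	If $b-s=b'-s'\geq m$, then $s'+b=s+b'\geq m$, so $s=s'$. Hence
	\begin{equation}\label{eq:packing}
		D(d)\leq1\quad\text{for } d\geq m.
	\end{equation}

	{\it Step 1: $D(d)=1$ for every $d\in I$.} Fix $d\in I$, and count the triples $(s, s', b)\in S\times S\times B$ with
	$$s'+b=d+u+s.$$
	For a given $s$, the right side lies in $[m, 3u+m]\subseteq[m, v)$. It therefore has exactly one representation, and the summand from $A$ belongs to $S$. For a given $s'$, there are $D(d+u-s')$ triples. Thus
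	\begin{equation}\label{eq:count}
		\sum_{s'\in S}D(d+u-s')=|S|.
	\end{equation}
	The term with $s'=u$ is $D(d)$, and the other terms have arguments in $(d, d+u]$. We now use downward induction on $d\in I$. If $d\geq m$, all $|S|$ terms are at most $1$ by \eqref{eq:packing}, so all equal $1$. If $d<m$, the other arguments lie in $I$, so the other terms equal $1$ by induction. In both cases $D(d)=1$.

	\smallskip
	{\it Step 2: $B$ is disjoint from $v+I$.} Let $d\in I$, and write $d=b-s$ with $(s, b)\in S\times B$ by Step 1. If $v+d\in B$, then
	$$v+b=s+(v+d)$$
	gives two different representations of an integer larger than $m$, which is impossible.

	\smallskip
	{\it Step 3: new elements of $A$.} Put $x=v+u+m$. For each $s\in S$ with $s\geq m$, we have $x-s\geq m$, so we may write
	$$x-s=a_s+b_s,\quad (a_s, b_s)\in A\times B.$$
	If $a_s\leq u$, then $b_s\in\mathbb{Z}\cap[x-2u, x]=v+I$, contrary to Step 2. Hence $u<a_s\leq x$. Moreover, $a_s$ determines $s$, because $x-a_s=s+b_s\geq m$ has only one representation. Therefore $A(x)-A(u)\geq|S|-m=A(u)-m$.
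\end{proof}

\section{Proof of the main theorem}\label{section:proof}

Take $m, K$ from Lemma \ref{lm:basic}. For every integer $x\geq0$,
\begin{equation}\label{eq:easy}
	x+1-m\leq\sum_{n\leq x}r(n)\leq A(x)B(x)\leq\sum_{n\leq2x}r(n)=2x+O(1).
\end{equation}
This proves the upper bound.

For the lower bound, let $N\to\infty$ through the integers with $\mathcal{C}(N)\leq K$. Since the sets are infinite, $A(N), B(N)\to\infty$. It is enough to find, for each such large $N$, a number $x\geq2N/3$ with
\begin{equation}\label{eq:goal}
	A(x)B(x)\geq\Big(\frac{3}{2}-o(1)\Big)x.
\end{equation}
There are two cases, according to how $A$ and $B$ meet the interval $J=\big((N-m)/3, N\big]$.

\subsection{Both sets meet the interval}\

Take $x=(2N+m)/3$ and fix $b\in B\cap J$. Each $a\in A\cap(x, N]$ forms a crossing pair with $b$, so $A(x)\geq A(N)-K$. By symmetry, $B(x)\geq B(N)-K$. Using \eqref{eq:easy}, we get
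$$A(x)B(x)\geq(1-o(1))A(N)B(N)\geq(1-o(1))N,$$
which gives \eqref{eq:goal}.

\subsection{One set misses the interval}\

By symmetry we may assume $A\cap J=\varnothing$. Let $u, v$ be the consecutive elements of $A$ with $u\leq N<v$, and take $x=v+u+m$. Then $3u+m\leq N<v$ and $A(u)=A(N)=A(v-1)$. By Lemma \ref{lm:gap} and \eqref{eq:easy},
\begin{equation}\label{eq:doubling}
	A(x)B(x)\geq\Big(2-\frac{m}{A(u)}\Big)A(v-1)B(v-1)\geq(2-o(1))v.
\end{equation}
Since $x\leq4v/3+m$, we obtain \eqref{eq:goal} again. This proves Theorem \ref{thm:chen}.\qed

\section{Perfect additive complements}\label{section:eg}

The constant $3/2$ is known to be optimal; see \cite{CF2011} and \cite[Section 4]{DLT2026}. For completeness we verify this on the usual binary example.

\begin{theorem}
	Let $A$ consist of the finite sums of distinct powers of $4$, including $0$, and let $B=\{2a\mid a\in A\}$. These complements are both perfect and almost perfect, and
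	$$\limsup_{x\to\infty}\frac{A(x)B(x)}{x}=\frac{3}{2}.$$
\end{theorem}

\begin{proof}
	Write $P(x)=A(x)B(x)$. Binary expansion shows that $A, B$ are perfect and that $P(2^k-1)=2^k$, so they are almost perfect too. By Theorem \ref{thm:chen}, it suffices to prove $P(x)\leq3x/2+1$ for all integers $x\geq0$. This holds for $x\leq3$.

	Let $x=2^k+t$ with $k\geq2$ and $0\leq t<2^k$. Let $U$ be whichever of $A, B$ contains $2^k$, and let $V$ be the other set. With $\alpha=U(2^k-1)$ and $\beta=V(2^k-1)$, we have $\alpha\beta=2^k$ and $P(x)=2^k+\beta U(t)$. If $t<2^{k-2}$, then $U(t)\leq\alpha/2$. Otherwise $\beta\leq\beta/2+V(t)$ and $U(t)\leq\alpha$. In either case $P(x)\leq\frac{3}{2}\cdot2^k+P(t)$, and induction finishes the proof.
\end{proof}

The same example gives equality in Lemma \ref{lm:gap}, with $m=0$, $u=(4^k-1)/3$ and $v=4^k=3u+1$.

\section{Remarks}\label{section:remarks}

\subsection{Relation to earlier proofs}\

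The case division in Section \ref{section:proof} is the one used by Yang and Zhao \cite[Section 4]{YZ2026}, with $J$ in place of $(N/2, N]$. Inequality \eqref{eq:packing} appears in their Lemma 2.1, and \eqref{eq:count} is a counting form of the convolution identity in their Lemma 3.1. They use it to bound the number of missing differences by $O(A(u))$. The underlying principle is older: Kolountzakis \cite[Theorem 2]{Ko2000} used it to transfer the tiling property between two packings with the same translation set. Recovering a tiling of the integers step by step from one window is also a classical device; see \cite{KM2010}.

The plan of showing that $B$ is sparse just after a gap of $A$, so that the counting function of $A$ must double, is due to van Doorn, Liu and Tang \cite[Section 3.1]{DLT2026}. They carry it out for their degenerate limit, where $u=o(v)$.

We add two things to these ideas. The induction in Step 1 shows that no difference in $I$ is missing, and the injection in Step 3 places the new elements of $A$ within distance $u+m$ of $v$. Together they make the doubling argument work down to the ratio $3$, which is exactly what the constant $3/2$ requires.

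\subsection{Eventually unique representations}\

Lemma \ref{lm:gap} makes no assumption on crossing pairs, so it has the following consequence.

\begin{corollary}
	Let $A=\{a_1<a_2<\cdots\}$ and $B$ be infinite sets of non-negative integers with $r(n)=1$ for all large $n$. If $\theta=\liminf_ia_i/a_{i+1}<1/3$, then
	$$\limsup_{x\to\infty}\frac{A(x)B(x)}{x}\in\Big[\frac{2}{1+\theta}, 2\Big].$$
\end{corollary}

\begin{proof}
	The upper bound follows from \eqref{eq:easy}. Let $(u, v)=(a_i, a_{i+1})$ run through a subsequence with $u/v\to\theta$. Eventually $v>3u+m$, so \eqref{eq:doubling} holds for $x=v+u+m=(1+\theta+o(1))v$.
\end{proof}

For $\theta=0$ the upper limit equals $2$, as in the degenerate case \cite[Theorem 3.1]{DLT2026}.

\end{document}
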